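\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\vspace{3mm}}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\WW{\mathbb{W}}
\def\bE{\mathbf{E}}\def\bP{\mathbf{P}}\def\one{\mathbf{1}}
\def\cG{\mathcal{G}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cW{\mathcal{W}}\def\ep{\epsilon}

\title{\large\bf A short proof, by reversibility, of the snake representation\\
of a superprocess in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mytnik, Xiong and Zeitouni that
represents a superprocess in random environment by a Brownian snake. The key
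observation is that, once the environment is fixed, the discrete snake is a
reversible Markov chain.
\end{abstract}

\section{Introduction}

\subsection{Superprocesses in random environments}

Mytnik \cite{M} studied branching Brownian particles whose offspring law is
perturbed by a random field, drawn afresh for each generation. We work with the
version of this model in \cite{MXZ}. For each large $n$, let $\xi_k=\xi^n_k$,
$k\ge1$, be i.i.d.\ jointly measurable random fields on $\RR^d$ with
\begin{equation}\label{env}
|\xi_k(y)|\le\frac{\sqrt n}2,\quad
\EE\xi_k(y)=\frac{\nu}{\sqrt n},\quad
{\rm Cov}(\xi_k(y),\xi_k(z))=g(y,z),\quad
\sup_{n,y}\EE|\xi^n_k(y)|^3<\infty .
\end{equation}
In particular $g$ is bounded. Put
\[
p_k(y)=\frac12+\frac{\xi_k(y)}{4\sqrt n},\qquad q_k(y)=1-p_k(y),\qquad
m_k(y)=\frac{p_k(y)}{q_k(y)} .
\]
At time $k/n$, a particle at $y$ is replaced by $j\ge 0$ children with
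probability $p_k(y)^jq_k(y)$. This law has mean $m_k(y)$.

The scaling limit is described by a martingale problem. Let $\cM_F$ be the space
of finite measures on $\RR^d$ with the weak topology. For $\phi\in C^2_b(\RR^d)$
and $\rho\in\cM_F$, set $\beta(y)=\nu+g(y,y)/2$ and
\[
\cL\phi=\tfrac12\Delta\phi+\beta\phi,\qquad
\Gamma_\phi(\rho)=2\rho(\phi^2)+\iint g(y,z)\phi(y)\phi(z)\,\rho(dy)\rho(dz).
\]
A continuous $\cM_F$-valued process $X$ solves the problem if, for every such
$\phi$,
\begin{equation}\label{MP}
M^\phi_t=X_t(\phi)-X_0(\phi)-\int_0^tX_a(\cL\phi)\,da
\quad\mbox{is a martingale with}\quad
\langle M^\phi\rangle_t=\int_0^t\Gamma_\phi(X_a)\,da
\end{equation}
and with continuous paths.

\subsection{Brownian snake}

Le Gall's Brownian snake \cite{LG99} builds super-Brownian motion by running
through its ancestral lines one after another. Its state space $\cW$ consists of
the continuous paths $w:\RR_+\to\RR^d$, each equipped with a lifetime $\zeta_w$
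after which it is constant. This is a Polish space for
\[
d(w,w')=\sup_{t\ge0}|w(t)-w'(t)|+|\zeta_w-\zeta_{w'}| .
\]
The tip of $w$ is $\hat w=w(\zeta_w)$.

The lifetime of the classical discrete snake is a reflected simple random walk.
If the environment is constant in space, it is a one-dimensional random walk in
random environment; see the appendix of \cite{MXZ}, and Buchanan \cite{Bu} for
environments correlated in time. In general the lifetime and the spatial motion
drive each other, and tightness is the main difficulty.

\subsection{The model and the theorem}

Fix $K>0$ and $x\in\RR^d$, and let $H=\lceil nK\rceil$. A path $w$ starting at $x$
with lifetime $k/n$ is said to have {\em height} $k$, and $o$ denotes the path of
height $0$. Set $p(w)=p_k(\hat w)$ at heights $0<k<H$, $p(w)=1$ at height $0$, and
$p(w)=0$ at height $H$. Let $q(w)=1-p(w)$.

Given $\xi$, let $(V_i)_{i\ge0}$ be the following Markov chain, started at $o$.
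With probability $p(w)$, the current path $w$ is extended by an independent
Brownian piece of duration $1/n$. Otherwise its last piece of duration $1/n$ is
erased. The discrete snake is
\[
\WW^n_s=V_{\lfloor n^2s\rfloor},\qquad s\ge0 .
\]

By a continuous local time of a $[0,K]$-valued process $Y$ we mean a continuous
function $(a,s)\mapsto\ell^a_s$ on $[0,K]\times\RR_+$, nondecreasing in $s$, such
that
\begin{equation}\label{occ}
\int_0^sf(Y_u)\,du=2\int_0^Kf(a)\,\ell^a_s\,da
\qquad\mbox{for all $s\ge0$ and all continuous $f$.}
\end{equation}
There is at most one such function. A sequence of processes is $C$-tight if it is
tight in the Skorohod space and all its limit points are continuous. The result
we prove is \cite[Theorem 1.1]{MXZ}, with the joint continuity of $\ell$ added.

\begin{thm}\label{main}
The sequence $\{\WW^n\}$ is $C$-tight in $D_\cW[0,\infty)$. Let $\WW$ be any limit
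point. Its lifetime process $Y$ has a continuous local time $\ell$. For each
$r>0$, the time $\tau_r=\inf\{s:\ell^0_s>r\}$ is a.s.\ finite, and the formula
\begin{equation}\label{rep}
X^r_t(\phi)=\int_0^{\tau_r}\phi(\hat\WW_s)\,\ell^t(ds),\qquad
t\in[0,K],\quad\phi\mbox{ bounded and measurable},
\end{equation}
defines a solution of the martingale problem \eqref{MP} on $[0,K]$ with
$X^r_0=r\delta_x$.
\end{thm}

\begin{rem}\rm
Two factors of $2$ differ from the formulas printed in the arXiv version of
\cite{MXZ}. First, $\ell$ is, here as there, the limit of the upcrossing counts
divided by $n$. Each upcrossing is matched by a downcrossing, which forces the $2$
in \eqref{occ}. Second, the $\frac12$ in $\cL$ multiplies only $\Delta$, because
the mean offspring number is $1+\beta/n+o(1/n)$. The martingale problem is also
quoted in this form in \cite{Bu}.
\end{rem}

Uniqueness for \eqref{MP} is a separate matter, for which \cite{MXZ} refers to
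\cite{M}, and we do not use it. We do not discuss uniqueness of the law of $\WW$,
or the semimartingale formula for smooth Gaussian environments in
\cite[Theorem 1.2]{MXZ}.

The proof in \cite{MXZ} starts from survival probability asymptotics and from the
convergence of the particle system, obtained by adapting \cite{M}. It then controls
in turn the upward moves of the lifetime, its downward moves (by a mirror symmetry
of the forest), and the spatial displacements. We replace these steps by a single
moment bound for the whole snake. Given $\xi$, the chain $V$ is reversible, so in
equilibrium its drift cancels between a forward and a backward martingale, however
rough $\xi$ is. The mean occupation measure of an excursion from $o$ is at most
the reversible measure. The equilibrium bound therefore holds for the snake started
at $o$ after averaging over time, and this suffices for tightness. No limit theorem
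for the particle system is needed: its convergence along subsequences follows from
that of the snake and its local time.

The tools are classical. The forward--backward decomposition is due to Lyons and
Zheng \cite{LZ}. Naor, Peres, Schramm and Sheffield \cite{NPSS} used its discrete
form to bound the displacement of reversible chains in trees, and
Lemma~\ref{stationary} follows their argument. The ordinary Brownian snake is known
to be symmetric \cite{LG94}, and our weights are the usual conductances of a random
walk in random environment. The coding of geometric branching by a walk goes back
to Harris \cite{H}. For local times we keep from \cite{MXZ} the idea of a grid of
subpopulations, and use it through the monotone flow of descendants, as in
\cite{BLG}.

\subsection{Structure of the paper}

Section~\ref{sec2} contains moment bounds for the particle system and a version of
Kolmogorov's criterion. In Section~\ref{sec3} we use reversibility to prove that
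the snakes are tight. Section~\ref{sec4} treats the local times and completes the
proof of Theorem~\ref{main}.

\medskip\noindent{\bf Notation}
$\PP$ and $\EE$ include the average over $\xi$, and $\|\cdot\|_p$ is the norm of
$L^p(\PP)$. The Brownian semigroup is $S_t$. Constants $C$ depend only on $d$, $K$
and the bounds in \eqref{env}; further dependence is shown by subscripts.

\section{Moments of the particle system and useful bounds}\label{sec2}

Let $h_i$ be the height of $V_i$, and let $\sigma_j$ be the time of the $j$th
return to $o$, with $\sigma_0=0$. Let $L^k_i$ be the number of steps from height
$k-1$ to height $k$ among the first $i$ steps. For $a\in[0,K]$ put
\[
k(a)=\max(1,\lceil na\rceil),\qquad
\ell^{n,a}_s=n^{-1}L^{k(a)}_{\lfloor n^2s\rfloor},\qquad
\tau^n_r=n^{-2}\sigma_{\lfloor rn\rfloor}.
\]
Thus $\inf\{s:\ell^{n,0}_s>r\}=\tau^n_r+n^{-2}$.

Fix $r>0$. Each step $v$ from height $k-1$ to $k$ in the first $\lfloor rn\rfloor$
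excursions is a {\em particle of generation} $k$. Its position $y_v$ is the tip
just after the step. Its $N_v$ children are the steps from $k$ to $k+1$ made before
the height returns to $k-1$. Each generation is ordered by time of visit.

When the excursion above a child ends, the chain is back at the same path as
before, so it goes up again with the same probability. By the strong Markov
property and downward induction on $k$, all excursions end, and given $\xi$ the
particles branch independently. Namely, for $k<H$ we have $N_v=j$ with probability
$p_k(y_v)^jq_k(y_v)$, and the children are displaced from $y_v$ by independent
Brownian increments of duration $1/n$. Generation $1$ consists of
$\lfloor rn\rfloor$ particles displaced in this way from $x$. Set
\[
\rho_k=\frac1n\sum_{v\ {\rm in\ generation}\ k}\delta_{y_v},\qquad Z_k=\rho_k(1).
\]
Let $\cG_k$ be generated by the ordered genealogy and the positions of the first
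$k$ generations. These involve only $\xi_1,\dots,\xi_{k-1}$, so $\xi_k$ is
independent of $\cG_k$.

With $u=\xi_k(y)/\sqrt n$ we have $m_k(y)=1+u+u^2/2+O(|u|^3)$ and $m_k(y)\le5/3$.
Hence, uniformly in $y$ and $z$,
\begin{equation}\label{m}
\begin{gathered}
\EE m_k(y)=1+\frac{\beta(y)}n+O(n^{-3/2}),\qquad \|m_k(y)-1\|_3\le Cn^{-1/2},\\
\EE\big[(m_k(y)-1)(m_k(z)-1)\big]=\frac{g(y,z)}n+O(n^{-3/2}).
\end{gathered}
\end{equation}
Iterating $\EE m_k\le1+C/n$ gives
\begin{equation}\label{first}
\EE\rho_k(f)\le Cr\,S_{k/n}f(x),\qquad f\ge0,\quad 1\le k\le H.
\end{equation}
Each particle accounts for two steps of the chain, so
$\tau^n_r=\frac2n\sum_{k=1}^HZ_k$. Taking $r=1/n$ shows that $\EE\sigma_1\le Cn$.
Since the excursions from $o$ are identically distributed,
\begin{equation}\label{tauinc}
\EE(\tau^n_{r+\ep}-\tau^n_r)\le C(\ep+1/n),\qquad r,\ep\ge0.
\end{equation}

We use Burkholder's inequality \cite{Bk}, combined with those of Doob and
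Minkowski, in the following form. For $p\ge2$ and a martingale with $M_0=0$,
\begin{equation}\label{burk}
\Big\|\max_{j\le N}|M_j|\Big\|_p^2\le C_p\sum_{j=1}^N\|M_j-M_{j-1}\|_p^2 .
\end{equation}

\begin{lemma}\label{mass}
Let $r\ge1$ be an integer.
\begin{itemize}
\item[{\bf(a)}] Let $A$ be a $\cG_k$-measurable set of particles of generation $k$,
and let $nZ^A_l$ be the number of their descendants in generation $l$, where
$k\le l\le H$. Then
\[
\|Z_k\|_3\le Cr,\qquad \|Z^A_l-Z^A_k\|_3\le Cr\sqrt{(l-k)/n}.
\]
\item[{\bf(b)}] If $0<T\le rK$, then $\PP(\tau^n_r\le T)\le C\sqrt{T/r}$.
\end{itemize}
\end{lemma}
\paragraph{Proof:} {\bf(a)} Summing over the descendants of $A$ in generation $i$,
write
\[
D_i:=Z^A_{i+1}-Z^A_i=\frac1n\sum_v\big(N_v-m_i(y_v)\big)
+\frac1n\sum_v\big(m_i(y_v)-1\big).
\]
Each sum has at most $nZ_i$ terms. Given $\cG_i$ and $\xi_i$, those of the first
are independent and centered, with bounded third moments. Apply \eqref{burk}
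conditionally to the first sum, and Minkowski's inequality and \eqref{m} to the
second. This gives
\[
\EE(|D_i|^3\mid\cG_i)^{1/3}\le Cn^{-1/2}(\sqrt{Z_i}+Z_i),\qquad
|\EE(D_i\mid\cG_i)|\le CZ_i/n .
\]
By the Doob decomposition of $Z^A$ and \eqref{burk},
\[
\|Z^A_l-Z^A_k\|_3^2\le\frac Cn\sum_{i=k}^{l-1}\big(1+\|Z_i\|_3^2\big).
\]
Take first for $A$ all of generation $1$. As $Z_1=r$, Gronwall's lemma gives
$\|Z_i\|_3\le Cr$. Substituting this back proves the second bound.

{\bf(b)} Put $\delta=T/r$. Since $\tau^n_r\ge2\int_0^\delta Z_{k(a)}\,da$, the event
$\tau^n_r\le T$ forces $\int_0^\delta|Z_{k(a)}-r|\,da\ge r\delta/2$. By (a) this
integral has mean at most $Cr\delta^{3/2}$. Apply Markov's inequality.\qed

The next lemma records the known fact that Kolmogorov's moment condition is needed
only on average over time.

\begin{lemma}\label{kolm}
Let $p\ge2$ and $0<\gamma\le1$. Suppose that random elements $z_0,\dots,z_J$ of a
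separable Banach space satisfy
\[
\frac1J\sum_{i=0}^{J-N}\EE\|z_{i+N}-z_i\|^p\le B\,(N/J)^{1+\gamma},\qquad1\le N\le J.
\]
Then $\EE\max_{|i-j|\le\delta J}\|z_i-z_j\|^p\le C_{p,\gamma}B\delta^{\gamma/2}$ for
all $\delta>0$.
\end{lemma}
\paragraph{Proof:}
Let $f$ interpolate the values $f(i/J)=z_i$ linearly, and put
$I(u)=\int_0^{1-u}\EE\|f(s+u)-f(s)\|^p\,ds$. By convexity, $I(u)\le Bu^{1+\gamma}$
when $u$ is a multiple of $1/J$. For $u\le1/J$ we have
$I(u)\le u^p\,\EE\int_0^1\|f'\|^p\le B(uJ)^pJ^{-1-\gamma}\le Bu^{1+\gamma}$.
The triangle inequality then gives $I(u)\le2^pBu^{1+\gamma}$ for all $u$.

The Garsia--Rodemich--Rumsey inequality (\cite{GRR}; see \cite[Appendix A]{FV} for
values in a metric space) states that every continuous $f$ satisfies
\[
\|f(t)-f(s)\|^p\le C_{p,\gamma}|t-s|^{\gamma/2}
\int_0^1\!\!\int_0^1\frac{\|f(u)-f(v)\|^p}{|u-v|^{2+\gamma/2}}\,du\,dv .
\]
The double integral has mean
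$2\int_0^1I(u)u^{-2-\gamma/2}\,du\le C_{p,\gamma}B$.\qed

\section{Tightness of the snake}\label{sec3}

This section proves the first assertion of Theorem~\ref{main}.

\begin{prop}\label{tight}
The sequence $\{\WW^n\}$ is $C$-tight in $D_\cW[0,\infty)$.
\end{prop}

We need two lemmas. Let $\Pi_k$ be the law of Brownian motion started at $x$, with
lifetime $k/n$. Define a finite measure on $\cW$, depending on $\xi$, by
\[
\mu(dw)=\delta_o(dw)+\sum_{k=1}^H\frac{c(w)}{q(w)}\,\Pi_k(dw),\qquad
c(w)=\prod_{j=1}^{k-1}m_j\big(w(j/n)\big)\quad\mbox{at height }k.
\]
For fixed $\xi$, let $\bP_w$ be the law of the chain started at $w$, and let
$\bP_\mu=\int\bP_w\,\mu(dw)$. The corresponding integrals are $\bE_w$ and
$\bE_\mu$; note that $\mu$ is not normalized. Finally, put
$[w]=\sup_{s\ne t}|w(t)-w(s)|/|t-s|^{1/3}$.

\begin{lemma}\label{rev}
\begin{itemize}
\item[{\bf(a)}] Under $\bP_\mu$, the sequences $(V_0,\dots,V_N)$ and
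$(V_N,\dots,V_0)$ have the same distribution.
\item[{\bf(b)}] For every $\xi$, $j\geq1$ and measurable $f\ge0$, we have
$\bE_o\sum_{i<\sigma_j}f(V_i)\le j\,\mu(f)$.
\item[{\bf(c)}] $\EE\int(1+[w])^{24}\,\mu(dw)\le Cn$.
\end{itemize}
\end{lemma}
\paragraph{Proof:} {\bf(a)} It suffices to take $N=1$. Let $w$ have height
$k\ge1$, and let $w^-$ be $w$ with its last piece erased. The step $w\to w^-$ has
measure $q(w)\mu(dw)=c(w)\Pi_k(dw)$. Extending a path of law $\Pi_{k-1}$ gives a
path of law $\Pi_k$. So for $k\ge2$ the step $w^-\to w$ has measure
\[
\frac{c(w^-)}{q(w^-)}\,p(w^-)\,\Pi_k(dw)=c(w)\,\Pi_k(dw).
\]
For $k=1$ both measures are $\Pi_1(dw)$.

{\bf(b)} Since $\mu(\{o\})=1$, reversing $(V_0,\dots,V_i)$ gives
\[
\bE_o[f(V_i);\,i<\sigma_1]
=\bE_\mu[f(V_0);\,\mbox{the first visit to $o$ is at time $i$}].
\]
Sum over $i\ge0$ to get the case $j=1$, and then use the strong Markov property.

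{\bf(c)} For a fixed $w\ne o$, the factors of $c(w)$ are independent, so
$\EE c(w)\le(1+C/n)^H\le C$. Also $q(w)\ge3/8$. Thus
$\EE\mu\le\delta_o+C\sum_{k=1}^H\Pi_k$. It remains to recall that the
$\frac13$-H\"older seminorm of Brownian motion on $[0,K+1]$ has moments of all
orders.\qed

\begin{lemma}\label{stationary}
For all $N\ge1$, we have $\EE\,\bE_\mu\,d(V_0,V_N)^{12}\le Cn\,(N/n^2)^2$.
\end{lemma}
\paragraph{Proof:}
Fix $\xi$, and let $b(w)=p(w)-q(w)$ be the drift of the height. For $j\le N$ set
\[
M_j=h_j-h_0-\sum_{i=0}^{j-1}b(V_i),\qquad
M^*_j=h_{N-j}-h_N-\sum_{i=0}^{j-1}b(V_{N-i}).
\]
Under $\bP_\mu/\mu(1)$, the process $M$ is a martingale with increments bounded by
$2$. By Lemma~\ref{rev}(a), $M^*$ has the same law. The accumulated drift cancels
in the identity
\[
2(h_j-h_0)=M_j+M^*_{N-j}-M^*_N+b(V_0)-b(V_j).
\]
Since $|b|\le1$, \eqref{burk} shows that $R=n^{-1}\max_{j\le N}|h_j-h_0|$ satisfies
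\begin{equation}\label{R}
\bE_\mu R^8\le C\mu(1)\,(N/n^2)^4 .
\end{equation}

The paths $V_0$ and $V_N$ agree up to time $\min_{j\le N}h_j/n$, because that part
is never erased. Both lifetimes exceed this time by at most $2R$, and $R\le K+1$.
Therefore
\[
d(V_0,V_N)\le R+([V_0]+[V_N])(2R)^{1/3}\le C\,(1+[V_0]+[V_N])\,R^{1/3}.
\]
Raise this to the power $12$ and apply the Cauchy--Schwarz inequality for
$\EE\,\bE_\mu$. Both $V_0$ and $V_N$ have distribution $\mu$, so
Lemma~\ref{rev}(c) and \eqref{R} give the bound
$Cn^{1/2}\cdot n^{1/2}(N/n^2)^2$.\qed

\paragraph{Proof of Proposition~\ref{tight}:}
Let $r,T\ge1$ be integers. Apply Lemma~\ref{rev}(b) to
$f(w)=\bE_w\,d(V_0,V_N)^{12}$ and average over $\xi$. By the Markov property and
Lemma~\ref{stationary},
\begin{equation}\label{key}
\frac1{n^2}\,\EE\sum_{i<\sigma_{rn}}d(V_i,V_{i+N})^{12}\le Cr\,(N/n^2)^2 .
\end{equation}
On our paths, $d$ is given by the norm of $C([0,K+1],\RR^d)\times\RR$. By
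\eqref{key}, Lemma~\ref{kolm} applies to $z_i=V_i\one_{\{\tau^n_r>T\}}$, with
$J=Tn^2$, $p=12$, $\gamma=1$ and $B=CrT$. By Lemma~\ref{mass}(b),
$\sup_n\PP(\tau^n_r\le T)\to0$ as $r\to\infty$. Hence, for all $T$ and $\ep>0$,
\begin{equation}\label{mod}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\PP\Big(\sup_{s,t\le T,\ |s-t|\le\delta}d(\WW^n_s,\WW^n_t)>\ep\Big)=0 .
\end{equation}

The set $\cK_\lambda=\{w:w(0)=x,\ \zeta_w\le K+1,\ [w]\le\lambda\}$ is compact.
Lemma~\ref{rev}(b) and (c) give $\EE\int_0^{\tau^n_r}[\WW^n_s]\,ds\le Cr$. So for
$t+\delta\le T$, the probability that $\WW^n$ avoids $\cK_\lambda$ throughout
$[t,t+\delta]$ is at most $\PP(\tau^n_r\le T)+Cr/(\lambda\delta)$. Given $t$ and
$\ep$, choose $\delta$ by \eqref{mod}, then $r$, and then $\lambda$, to obtain
\begin{equation}\label{cc}
\limsup_{n\to\infty}\PP\big(d(\WW^n_t,\cK_\lambda)>\ep\big)\le\ep .
\end{equation}
Conditions \eqref{mod} and \eqref{cc} are the standard criterion for $C$-tightness
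\cite[Chapter 3, Corollary 7.4 and Theorem 10.2]{EK}.\qed

\section{Tightness of the local times and proof of Theorem~\ref{main}}\label{sec4}

We first show that the local times are asymptotically equicontinuous in both
variables. The theorem then follows by passing to the limit.

\begin{prop}\label{lt}
For all $T,\ep>0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\PP\Big(\sup_{|a-b|\le\delta}\ \sup_{s,t\le T,\ |s-t|\le\delta^2}
|\ell^{n,a}_s-\ell^{n,b}_t|>\ep\Big)=0 .
\]
\end{prop}
\paragraph{Proof:}
Fix an integer $r\ge1$ and generations $k<l$, and put $\theta=(l-k)/n$. Let
$\Phi(j)$ be the number of descendants in generation $l$ of the first $j$ particles
of generation $k$. The snake visits the descendants of a particle after that
particle and before the next one of the same generation. So for $i\le\sigma_{rn}$,
\[
L^k_i=j\ge1\quad\mbox{implies}\quad\Phi(j-1)\le L^l_i\le\Phi(j),
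\]
and $L^k_i=0$ implies $L^l_i=0$. Cut generation $k$ into $Q$ blocks at the points
$j_u=\lfloor unZ_k/Q\rfloor$, $0\le u\le Q$. Since $\Phi$ is nondecreasing,
\[
\max_{i\le\sigma_{rn}}|L^l_i-L^k_i|\le\max_{1\le u\le Q}|\Phi(j_u)-j_u|+nZ_k/Q+1 .
\]
Each $j_u$ is $\cG_k$-measurable. Lemma~\ref{mass}(a), with
$Q=\lceil\theta^{-3/8}\rceil$, therefore gives
\[
\EE\max_{i\le\sigma_{rn}}\Big|\frac{L^l_i-L^k_i}n\Big|^3
\le C_r\big(Q\theta^{3/2}+Q^{-3}+\theta^3\big)\le C_r\,\theta^{9/8}.
\]
Apply Lemma~\ref{kolm}, with $p=3$ and $\gamma=1/8$, to
$z_{k-1}=(L^k_{i\wedge\sigma_{rn}}/n)_{i\ge0}$, $1\le k\le H$, in the space of
convergent sequences with the supremum norm. We obtain
\[
\limsup_{n\to\infty}\EE\,\omega_n(\delta)^3\le C_r\delta^{1/16},\qquad
\mbox{where}\quad
\omega_n(\delta)=\sup_{|a-b|\le\delta}\ \sup_{s\le\tau^n_r}|\ell^{n,a}_s-\ell^{n,b}_s| .
\]

For the time variable, counting steps gives
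$\int_0^K(\ell^{n,b}_t-\ell^{n,b}_s)\,db\le t-s+n^{-2}$ for $s\le t$. Average over
$b$ in a subinterval of $[0,K]$ of length $\delta$ that contains $a$. For
$s\le t\le\tau^n_r$ this yields
\[
0\le\ell^{n,a}_t-\ell^{n,a}_s\le2\omega_n(\delta)+(t-s+n^{-2})/\delta .
\]
Let $n\to\infty$, then $\delta\downarrow0$, and finally $r\to\infty$, using
Lemma~\ref{mass}(b).\qed

\paragraph{Proof of Theorem~\ref{main}:}
Tightness is Proposition~\ref{tight}. Let $\WW$ be a limit point. Since
$\ell^{n,a}_0=0$, Proposition~\ref{lt} and the Arzel\`a--Ascoli theorem show that
the bilinear interpolations of the $\ell^n$ are tight in $C([0,K]\times\RR_+)$, and
that the interpolation errors vanish. Passing to a subsequence and using Skorohod's
representation, we may assume that
\begin{equation}\label{as}
\WW^n\to\WW\quad\mbox{and}\quad\ell^n\to\ell\qquad\mbox{locally uniformly, a.s.,}
\end{equation}
where $\ell$ is jointly continuous and nondecreasing in time. The variables
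$\ell^n$, $\tau^n_r$ and $\rho_k$ are functions of $\WW^n$, so their joint laws are
unchanged.

\medskip\noindent{\em Step 1: the local time and its inverse.}
Among the first $i$ steps, exactly $2L^k_i-\one_{\{h_i\ge k\}}$ join the heights
$k-1$ and $k$. Take $i=\lfloor n^2s\rfloor$, multiply by $n^{-2}f(k/n)$ with $f$
continuous, and sum over $k$. In the limit we get \eqref{occ}. So $\ell$ is the
continuous local time of $Y$.

Fix $r>0$. The convergence $\ell^{n,0}\to\ell^0$ implies that, for every $\ep>0$,
\[
\limsup_n\tau^n_r\le\tau_r\le\liminf_n\tau^n_{r+\ep}.
\]
By Fatou's lemma and \eqref{tauinc}, $\EE\tau_r<\infty$. Dominated convergence gives
$\EE(\tau_r-\tau^n_{r+\ep})_+\to0$, and then \eqref{tauinc} gives
$\limsup_n\EE(\tau_r-\tau^n_r)_+\le C\ep$. Hence $\tau^n_r\to\tau_r$ in
probability. Along a further subsequence the convergence is almost sure.

\medskip\noindent{\em Step 2: convergence of the particle system.}
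Write $X=X^r$ and $X^n_a=\rho_{k(a)}$. By definition,
\[
X^n_a(\phi)=\int_0^{\tau^n_r}\phi(\hat\WW^n_s)\,\ell^{n,a}(ds).
\]
The distribution functions $\ell^{n,a}_{\cdot\wedge\tau^n_r}$ converge uniformly to
$\ell^a_{\cdot\wedge\tau_r}$, and $\hat\WW^n\to\hat\WW$ locally uniformly. Therefore
a.s.\ $X^n_a\to X_a$ in $\cM_F$ for every $a\in[0,K]$. In the same way, the joint
continuity of $\ell$ makes $a\mapsto X_a$ continuous. The measure $X^n_0$ has mass
$\lfloor rn\rfloor/n$, and $\EE\int|y-x|^2X^n_0(dy)\le Cr/n$. Hence
$X_0=r\delta_x$.

\medskip\noindent{\em Step 3: the discrete martingale.}
Fix $\phi\in C^2_b(\RR^d)$; constants may now depend on $\phi$ and $r$. For
$1\le k<H$, split $D_k=\rho_{k+1}(\phi)-\rho_k(\phi)$ as $U+U'$, where
\[
U=\frac1n\sum_v(N_v-1)\phi(y_v),\qquad
U'=\frac1n\sum_v\ \sum_{v'\ {\rm child\ of}\ v}\big(\phi(y_{v'})-\phi(y_v)\big),
\]
and $v$ runs over generation $k$. We have
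\[
\EE(D_k\mid\cG_k)=n^{-1}\rho_k(\cL_n\phi),\qquad
\cL_n\phi=n\big(\EE m_1\cdot S_{1/n}\phi-\phi\big).
\]
By \eqref{m}, $\cL_n\phi\to\cL\phi$ boundedly and locally uniformly.

A geometric variable with mean $m$ has variance $m(1+m)$. So \eqref{m} gives, for
distinct particles $u,v$ of generation $k$,
\[
\EE\big((N_v-1)^2\mid\cG_k\big)=2+O(n^{-1}),\qquad
\EE\big((N_u-1)(N_v-1)\mid\cG_k\big)=\frac{g(y_u,y_v)}n+O(n^{-3/2}).
\]
Thus $\EE(U^2\mid\cG_k)=n^{-1}\Gamma_\phi(\rho_k)+O(n^{-3/2})(1+Z_k)^2$. Given $\cG_k$
and the $N_v$, the $nZ_{k+1}$ differences in $U'$ are independent, with means and
variances $O(1/n)$. Thus $\EE(U'^2\mid\cG_k)\le Cn^{-2}(1+Z_k)^2$. By the
Cauchy--Schwarz inequality,
\[
{\rm Var}(D_k\mid\cG_k)=n^{-1}\Gamma_\phi(\rho_k)+O(n^{-3/2})(1+Z_k)^2 .
\]
Put $t_n=(k(t)-1)/n$ and recall that $\|Z_k\|_3\le C$ by Lemma~\ref{mass}(a).
Summing over $k<k(t)$, we find that
\begin{equation}\label{Mn}
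M^n_t=X^n_t(\phi)-X^n_0(\phi)-\int_0^{t_n}X^n_a(\cL_n\phi)\,da
\end{equation}
is a $(\cG_{k(t)})$-martingale, bounded in $L^3$ uniformly in $n$, and that
\begin{equation}\label{bracket}
\langle M^n\rangle_t-\int_0^{t_n}\Gamma_\phi(X^n_a)\,da\to0\quad\mbox{in }L^1 .
\end{equation}

\medskip\noindent{\em Step 4: the limit.}
We claim that for each $a\in(0,K]$,
\begin{equation}\label{coef}
X^n_a(\cL_n\phi)\to X_a(\cL\phi),\qquad
\Gamma_\phi(X^n_a)\to\Gamma_\phi(X_a)\qquad\mbox{in probability.}
\end{equation}
By Step 2, $X^n_a(\cL_n\phi-\cL\phi)\to0$, and \eqref{coef} follows at once if $g$ is
continuous.

If $g$ is only measurable, write $g(y,z)=\langle\psi(y),\psi(z)\rangle$, where
$\psi(y)$ is the centered value at $y$ of any one of the fields. By joint
measurability, $\psi$ is a measurable map into a separable subspace of $L^2$. By
Lusin's theorem, its restriction to the complement of some open set $G$ of Lebesgue
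measure less than $\ep$ is continuous. Tietze's theorem gives a continuous $g'$ that
equals $g$ on $G^c\times G^c$ and has $\|g'\|_\infty\le\|g\|_\infty$. Replacing $g$
by $g'$ changes $\rho(\cL\phi)$ and $\Gamma_\phi(\rho)$ by at most
$C(1+\rho(1))\rho(G)$. By \eqref{first}, $\EE X^n_a(G)\le Ca^{-d/2}\ep$, and by
Fatou's lemma the same holds for $X_a(G)$. Letting $\ep\downarrow0$ proves
\eqref{coef}.

The variables in \eqref{coef} are bounded in $L^{3/2}$, uniformly in $n$ and $a$, so
they converge in $L^1(da\otimes\PP)$. By \eqref{Mn} and the $L^3$ bound,
$M^n_t\to M^\phi_t$ in $L^2$. By \eqref{bracket},
$\langle M^n\rangle_t\to\int_0^t\Gamma_\phi(X_a)\,da$ in $L^1$. The increments of
$M^n$ and of $(M^n)^2-\langle M^n\rangle$ over $[s,t]$ are orthogonal to
$F(X^n_{a_1},\dots,X^n_{a_j})$, for bounded continuous $F$ and
$a_1,\dots,a_j\le s$. These identities pass to the limit. Hence $M^\phi$ and
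$(M^\phi)^2-\int_0^\cdot\Gamma_\phi(X_a)\,da$ are martingales in the filtration of
$X$. They are continuous by Step 2, and \eqref{MP} is proved.\qed

\end{document}
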